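\documentclass[12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar\sigma}
\newcommand{\tv}{\mathsf{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\begin{frontmatter}

\title{Quasi-linear Degenerate Backward Stochastic Partial Differential Equations and Coupled Forward Backward Equations along Vector Fields of Finite Type}
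\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems of degenerate backward stochastic partial differential equations (BSPDEs) whose leading coefficients depend on the unknown, together with the coupled forward backward stochastic differential equations (FBSDEs) attached to them. The equations are written along smooth vector fields whose brackets are finitely generated. This class contains H\"ormander systems of any step with drift, kinetic operators, and periodic real analytic fields subject to no rank condition. The coefficients are random, bounded and Lipschitz, and the coupling acts along fields that carry a noise independent of the coefficients. We first prove that the FBSDE is uniquely solvable on every time interval and has a Lipschitz decoupling field. We then identify this field as the unique generalized solution of the BSPDE. There is no monotonicity or smallness assumption and no restriction on the dimensions.
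\end{abstract}

\end{frontmatter}

\section{Introduction}

BSPDEs go back to the work of Bensoussan \cite{be} on control under partial observation. They also arise as dynamic programming equations for problems with random coefficients \cite{pe}, and as the equations that should decouple an FBSDE once the Markov property is lost \cite{my,myz}. In the last role they are quasi-linear, and they degenerate whenever some component of the state receives no noise of its own.

The linear degenerate theory is due to Ma and Yong \cite{my} and Du, Tang and Zhang \cite{dtz}. Hu, Ma and Yong \cite{hmy} and Du and Zhang \cite{dz} treated semi-linear equations, and \cite{dz} gives a Feynman--Kac formula for FBSDEs in which the forward equation does not involve the backward one. Later advances include a H\"ormander theorem for linear BSPDEs \cite{q1}, uniform Schauder estimates in the super-parabolic case \cite{lty}, and viscosity solutions of scalar stochastic Bellman equations \cite{q2}. These results do not reach degenerate systems in which the unknown enters the leading coefficients. We consider such a system, for $u$ with values in $\R^n$:
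\begin{equation}\label{bspde}
\left\{\begin{aligned}
&du=-\big[V_0u+a^{ij}V_iV_ju+\sigma^{ik}V_iq^k+b^iV_iu+f\big]dt+q^k\,dW^k_t,\\
&u(T,x)=g(x),\qquad x\in\R^d.
\end{aligned}\right.
\end{equation}
Here $V_0,\dots,V_m$ are vector fields, $Vu=(V_1u,\dots,V_mu)$, and $a=\frac12\Sigma\Sigma^*$ with $\Sigma=(\sigma,\bs)$. The matrix $\Sigma$ is evaluated at $(t,x,u)$, while $b$ and $f$ are evaluated at $(t,x,u,(q,0)+Vu\,\Sigma)$. The coefficients are adapted to the Wiener process $W$. If $B$ is a second, independent Wiener process and $\Xi=(W,B)$, the corresponding FBSDE is
\begin{equation}\label{fbsde}
\left\{\begin{aligned}
&dX_s=V_0(X_s)\,ds+V_i(X_s)\circ dU^i_s,\\
&dU_s=b(s,X_s,Y_s,Z_s)\,ds+\Sigma(s,X_s,Y_s)\,d\Xi_s,\\
&dY_s=-f(s,X_s,Y_s,Z_s)\,ds+Z_s\,d\Xi_s,\qquad Y_T=g(X_T).
\end{aligned}\right.
\end{equation}

The global solvability of coupled FBSDEs is our main motivation. They are solvable on short intervals \cite{an}, and on long ones under monotonicity or weak coupling \cite{hp,pt}. Ma, Wu, Zhang and Zhang \cite{mwzz} gave general criteria for one-dimensional equations with random coefficients. For systems with only Lipschitz data, the principal result is the theorem of Delarue \cite{de}, which follows the four step scheme \cite{mpy} and was extended to quadratic growth by Jackson \cite{ja}. It concerns deterministic, uniformly elliptic coefficients and rests on the estimates of Krylov and Safonov. Menozzi \cite{me} singled out degenerate Krylov estimates as the missing step towards fully coupled degenerate FBSDEs and quasi-linear degenerate PDEs. Along general vector fields, Crisan and Delarue \cite{cd} obtained gradient bounds in the semi-linear Markov case.

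We prove that \eqref{fbsde} and \eqref{bspde} are well posed on every time interval (Theorems \ref{main} and \ref{main2}). The $m\times m$ matrix $\bs\bs^*$ is assumed positive definite, but $m$ may be much smaller than $d$. The brackets of the fields need not span $\R^d$. We only ask that they be finitely generated, in the sense of Kusuoka and Stroock \cite{ks,ku}. At this level of degeneracy, we know of no earlier global result even for deterministic coefficients (Corollary \ref{pde}).

The proof uses no estimate of Krylov--Safonov type. Along a solution, the unknown enters $\Sigma$ through the semimartingale $Y$, whose quadratic variation has bounded expectation. So the coefficients can be frozen at most times and on all small scales, with errors that are summable in total variation. This gives a modulus of continuity for $u$ along the brackets, and then a Lipschitz bound. Several devices are borrowed. Freezing over a short final interval comes from Fournier and Printems \cite{fp}, and the linear equation for bracket coordinates from \cite{ks,ku}. Total variation bounds through polynomial sublevel sets are used by Nourdin and Poly \cite{np}. The choice of a scale of small energy is classical for parabolic systems \cite{st}, and approximate integration by parts is in the spirit of Hairer and Mattingly \cite{hm}.

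Section 2 contains the hypotheses, the known local theory and a smoothing lemma. Section 3 proves existence, uniqueness and regularity for the FBSDE. Section 4 passes from the FBSDE to the BSPDE.

\section{Preliminaries}

A \emph{basis} is a filtered probability space $(\Omega,\sF,\{\sF_t\},\bP)$ satisfying the usual conditions and carrying an $\{\sF_t\}$-Wiener process $\Xi=(W,B)$. The dimensions of $W$ and $B$ are $d'\ge0$ and $d''$. Let $\{\sF^W_t\}$ be the augmented filtration of $W$ and $\sP$ its predictable $\sigma$-algebra. We write $\E_t=\E[\,\cdot\,|\sF_t]$. Repeated indices $i,j$ are summed from $1$ to $m$ unless another range is shown. We use the following notation.

$\bullet$ $C_b^\infty$ is the set of smooth functions that are bounded with all their derivatives. The time one flow of a field $V$ is $e^V$, and $[V,V']=DV'\,V-DV\,V'$.

$\bullet$ A \emph{word} is a finite sequence $\alpha$ in $\{0,\dots,m\}$ whose last letter is not $0$. Put $V_{[i]}=V_i$ for $i\ge1$ and $V_{[i\alpha]}=[V_i,V_{[\alpha]}]$ for $i\ge0$. The weight $\|\alpha\|$ counts each letter $0$ twice and every other letter once. The number of nonzero letters is $\langle\alpha\rangle$.

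$\bullet$ With $r$ as in $(\mathbf V)$ below, $\cA$ is the set of words of weight at most $r$, and $(e_\alpha)$ is the standard basis of $\R^\cA$. For $\zeta\in\R^\cA$ and $h\in(0,1]$,
\[
V[\zeta]=\sum_{\alpha\in\cA}\zeta^\alpha V_{[\alpha]},\qquad |\zeta|_h^2=\sum_{\alpha\in\cA}h^{-\|\alpha\|}|\zeta^\alpha|^2 .
\]

$\bullet$ $\dist(x,x')\in[0,\infty]$ is the infimum of $\max_\tau|\zeta_\tau|$ over continuous $\zeta:[0,1]\to\R^\cA$ for which the solution of $\dot y_\tau=V[\zeta_\tau](y_\tau)$ joins $x$ to $x'$.

$\bullet$ For a $\sigma$-algebra $\sG$ and random vectors $A,A'$,
\[
\tv_\sG(A,A')=\sup_\phi|\E\phi(A)-\E\phi(A')|,
\]
where $\phi$ ranges over $\sG\times\mathscr B(\R^d)$-measurable functions with values in $[0,1]$. By density it suffices to use $\phi$ continuous in $x$. Hence $\tv_\sG$ is lower semicontinuous under convergence in probability.

The coefficients $b,\sigma,\bs,f$ take values in $\R^m$, $\R^{m\times d'}$, $\R^{m\times d''}$, $\R^n$. They are $\sP$-measurable in $(\omega,t)$, and $g$ is $\sF^W_T$-measurable in $\omega$. We regard them as fixed functionals of $W$, so that they are defined on every basis.\medskip

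\noindent\emph{Hypotheses.} There are $L\ge1$ and an integer $r\ge1$ such that:

$(\mathbf A)$ $b$, $\Sigma$, $g$ and $f(t,x,0,0)$ are bounded by $L$, and $b,\Sigma,f,g$ are Lipschitz in $(x,y,z)$ with constant $L$;

$(\mathbf P)$ $\bs\bs^*\ge L^{-1}I_m$;

$(\mathbf V)$ (\emph{finite type}) $DV_0$ and the fields $V_{[\alpha]}$, $\alpha\in\cA$, belong to $C_b^\infty$, and for $0\le i\le m$ and $\alpha\in\cA$ with $\|i\alpha\|>r$,
\[
V_{[i\alpha]}=\sum_{\beta\in\cA}c^\beta_{i\alpha}V_{[\beta]}\qquad\text{with }c^\beta_{i\alpha}\in C_b^\infty .
\]

These hypotheses are in force throughout. By the \emph{data} we mean the dimensions, $T$, $L$, $r$ and the bounds in $(\mathbf V)$. The constants $C\ge1$ and $\theta\in(0,\frac12]$ depend only on the data and may change from line to line. We put $\bs^+=\bs^*(\bs\bs^*)^{-1}$.

\begin{rmk}\label{examples}
Condition $(\mathbf V)$ holds in each of the following cases.

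(i) The fields are in $C_b^\infty$ and $\sum_{\alpha\in\cA}V_{[\alpha]}V_{[\alpha]}^*\ge cI_d$ for some $r$ and $c>0$. This is the uniform H\"ormander condition, with the drift allowed in the brackets.

(ii) $V_0$ is linear and $V_1,\dots,V_m$ are constant, by the Cayley--Hamilton theorem. The kinetic fields $V_0=v\cdot\nabla_x+F(x)\cdot\nabla_v$ and $V_i=\partial_{v^i}$, with $DF\in C_b^\infty$, satisfy $(\mathbf V)$ with $r=3$.

(iii) The fields are real analytic and periodic. The ring of analytic germs is Noetherian, so the module generated by the brackets is locally finitely generated. A partition of unity on the torus then gives $(\mathbf V)$.
\end{rmk}

\begin{defn}
A solution of \eqref{fbsde} on $[t,T]$ is an adapted triple with $X,Y$ continuous and $\E[\sup_s(|X_s|^2+|Y_s|^2)+\int_t^T|Z_s|^2ds]<\infty$. A \emph{decoupling field} on $[t_0,T]$ is a $\sP\times\mathscr B(\R^d)$-measurable function $u$, Lipschitz in $x$ uniformly in $(\omega,t)$, with the following property. On every basis, for every $t\in[t_0,T]$ and every square integrable $\sF_t$-measurable $X_t$, equation \eqref{fbsde} has a unique solution, and $Y_s=u(s,X_s)$ a.s.\ for each $s$.
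\end{defn}

In It\^o form, $X$ has drift $V_0+b^iV_i+a^{ij}DV_j\,V_i$ and diffusion matrix $V_i\Sigma^i$, where $\Sigma^i$ is the $i$th row of $\Sigma$. Both are Lipschitz, and the diffusion matrix does not involve $Z$. The standard local theory \cite{an,de,fi,mwzz} therefore applies.

\begin{lem}\label{local}
Let $u$ be a decoupling field on $[t_0,T]$, where $t_0=T$ and $u=g$ is allowed. Then $u$ extends to a decoupling field on $[(t_0-\delta)^+,T]$, where $\delta>0$ depends only on the data and the Lipschitz constant of $u$. Two solutions starting from $(t,x)$ and $(t,x')$ satisfy
\begin{equation}\label{L4}
\E_t\Big[\sup_s|X_s-X'_s|^4+\Big(\int_t^T|Z_s-Z'_s|^2ds\Big)^2\Big]\le C_u|x-x'|^4,
\end{equation}
where $C_u$ may also depend on that Lipschitz constant.
\end{lem}

The Picard iterates starting from $(t,x)$ involve $B$ only through its increments after $t$. This is why $u(t,x)=Y^{t,x}_t$ is $\sF^W_t$-measurable. It is continuous in probability in $t$, so it has a predictable version. The usual estimates for SDEs and BSDEs give, for $t\le s'\le s\le T$,
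\begin{gather}
|Y_s|\le C,\qquad \E_t\int_t^T|Z|^2\le C,\label{energy}\\
\E_t|X_s-e^{(s-s')V_0}X_{s'}|^2\le C(s-s'),\qquad
\E_t|Y_s-Y_{s'}|^2\le C\Big(s-s'+\E_t\int_{s'}^s|Z|^2\Big).\label{incr}
\end{gather}
These constants do not involve the Lipschitz constant of $u$.

Next we express variations of $X$ in bracket coordinates. For $0\le i\le m$ define matrices $S_i$ and $\mathsf N_i(x)$ on $\R^\cA$ as follows. If $\|i\alpha\|\le r$, then $S_ie_\alpha=\mathsf N_ie_\alpha=e_{i\alpha}$. Otherwise $S_ie_\alpha=0$ and $\mathsf N_ie_\alpha=\sum_\beta c^\beta_{i\alpha}e_\beta$. For an $\R^m$-valued It\^o process $R$ we put $R^0_s=s$. Let $dA=\sum_{i=0}^mV_i(A)\circ dR^i$, let $P$ be another $\R^m$-valued It\^o process, and let
\begin{equation}\label{zeta}
d\zeta=-\sum_{i=0}^m\mathsf N_i(A)\zeta\circ dR^i+e_i\,dP^i .
\end{equation}
Since $DV_{[\alpha]}V_i=V_{[i\alpha]}+DV_i\,V_{[\alpha]}$, the chain rule shows that $\hat A=V[\zeta](A)$ solves the linearized equation
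\begin{equation}\label{lin}
d\hat A=\sum_{i=0}^mDV_i(A)\hat A\circ dR^i+V_i(A)\circ dP^i .
\end{equation}

We shall rescale these equations. Let $\ell\in(0,1]$ and $\Lambda\ge1$ satisfy
\[
\varrho:=\Lambda^{r+1}\sqrt\ell\le1 .
\]
The fields $\tilde V_0=\ell V_0$ and $\tilde V_i=\Lambda\sqrt\ell\,V_i$ have brackets $\tilde V_{[\alpha]}=\ell^{\|\alpha\|/2}\Lambda^{\langle\alpha\rangle}V_{[\alpha]}$. Let $\tilde{\mathsf N}_i$ be the corresponding matrices. The nonzero entries of $\tilde{\mathsf N}_i-S_i$ are $\ell^{(\|i\alpha\|-\|\beta\|)/2}\Lambda^{\langle i\alpha\rangle-\langle\beta\rangle}c^\beta_{i\alpha}$ with $\|i\alpha\|>\|\beta\|$. Hence, for every $k$,
\begin{equation}\label{scale}
\|\tilde{\mathsf N}_i-S_i\|_{C^k}+\|D\tilde V_0\|_{C^k}+\|\tilde V_{[\alpha]}\|_{C^k}\le C_k\varrho .
\end{equation}

Given Lipschitz paths $\gamma_1,\dots,\gamma_K:[0,1]\to\R^m$, let $M^0(R)$ be the matrix whose $j$th column is $\zeta_1$, where $\zeta$ solves \eqref{zeta} on $[0,1]$ with $\zeta_0=0$, $P=\gamma_j$ and $S_i$ in place of $\mathsf N_i$.

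\begin{lem}\label{control}
There exist $K$ and piecewise linear paths $\gamma_1,\dots,\gamma_K$, vanishing on $[0,\frac23]$, such that $M^0(\gamma_1)$ has full row rank.
\end{lem}
\begin{proof}
Let $Q(s)$ be the resolvent from time $s$ to time $1$ of the homogeneous equation driven by $\gamma_1$. The $j$th column of $M^0(\gamma_1)$ is $\int_0^1Q(s)e_i\,\dot\gamma^i_j(s)\,ds$. It is enough to arrange that the vectors $Q(s)e_i$, $s>\frac23$, span $\R^\cA$, since we can then take short ramps for $\gamma_2,\dots,\gamma_K$.

We choose $\dot\gamma_1$ backwards from time $1$. Suppose that it is chosen on $[s_0,1]$, and that the span $\mathcal V$ of the vectors $Q(s)e_i$, $s\ge s_0$, is a proper subspace. Adding pieces of lengths $t_1,\dots,t_k$ and slopes $v_1,\dots,v_k$ produces the vectors
\[
Q(s_0)\prod_{l=1}^k\exp\big(-t_l(S_0+v^j_lS_j)\big)e_i .
\]
Suppose that these lie in $\mathcal V$ for all $k$, all slopes and all small $t_l\ge0$. Differentiating at $t_1=\dots=t_k=0$ and varying the slopes gives $Q(s_0)e_\alpha\in\mathcal V$ for every $\alpha\in\cA$. This is impossible because $Q(s_0)$ is invertible. So $\mathcal V$ can be enlarged in an arbitrarily short time, and finitely many steps finish the construction.
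\end{proof}

Fix these paths and write $\xi\gamma=\sum_j\xi_j\gamma_j$. Fix also a smooth probability density $\mathsf p$ with compact support in the unit ball $\mathbb B$ of $\R^K$. From now on $\xi$ has density $\mathsf p$ and is independent of $\sF$, on an extension of the probability space. Let $\Phi(y,R)$ be the value at time $1$ of the solution of
\[
dA=\sum_{i=0}^m\tilde V_i(A)\circ dR^i,\qquad A_0=y .
\]
We call an It\^o process $R$ \emph{admissible} if its pair $c$ of drift and diffusion coefficients is bounded by $2L$.

\begin{lem}\label{smooth}
Let $\lambda\in(0,1]$, let $R$ be admissible, and let $y$ be measurable at time $0$.

\emph{(i)} Let $R'$ be admissible, with the same Wiener process, and let $\E\int_0^1|c-c'|^2ds\le\delta^2$. Suppose that either $y'=y$, or $y,y'$ are deterministic and $\dist(y,y')<\delta\ell^{r/2}$. Then
\[
\tv_\sF\big(\Phi(y,R+\lambda\xi\gamma),\Phi(y',R'+\lambda\xi\gamma)\big)\le C\lambda^{-C}(\delta+\varrho)^\theta .
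\]

\emph{(ii)} Let $\Lambda=1$ and $A(\xi)=\Phi(y,R+\lambda\xi\gamma)$. The set $A(\mathbb B)$ has $\dist$-diameter at most $\sqrt\ell H$, where $\E H\le C$. Let $\zeta\in\R^\cA$ and $\psi\in C^1(\R^d)$ be $\sF$-measurable, with $|V[\zeta]\psi|\le J_1$ and $|\zeta|_\ell\le J_2$ for constants $J_1,J_2$. Then for $\eta\in(0,1]$,
\[
\big|\E\,(V[\zeta]\psi)(A(\xi))\big|\le CJ_1\Big(\lambda^{-C}\eta^\theta+\frac{\sqrt\ell}{\eta}\Big)+\frac{CJ_2}{\eta^2}\,\big\|\operatorname{osc}_{\mathbb B}(\psi\circ A)\big\|_{L^2(\Omega)} .
\]
\end{lem}
\begin{proof}
\emph{Step 1.} We may assume $\delta+\varrho\le1$ in (i). Choose a path from $y$ to $y'$ with $\dot y_\tau=\tilde V[\zeta^0_\tau](y_\tau)$ and $|\zeta^0_\tau|\le\delta$. For $\tau\in[0,1]$ and $\xi\in\mathbb B$ put
\[
R^{\tau,\xi}=R+\tau(R'-R)+\lambda\xi\gamma,\qquad A(\tau,\xi)=\Phi(y_\tau,R^{\tau,\xi}).
\]
Solutions of SDEs depend smoothly on the initial point and on parameters \cite[Chapter 4]{kun}. By \eqref{zeta} and \eqref{lin} for the rescaled fields,
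\[
\partial_\tau A=\tilde V[\mu](A),\qquad \partial_{\xi_j}A=\tilde V[M_j](A).
\]
Here $\mu$ is the terminal value of the solution of \eqref{zeta} with initial value $\zeta^0_\tau$ and $P=R'-R$. Similarly, $M_j$ corresponds to initial value $0$ and $P=\lambda\gamma_j$. Let $M$ be the matrix with columns $M_j$.

These processes and their parameter derivatives solve linear SDEs whose coefficients are bounded, by \eqref{scale}. The inequalities of Burkholder, Davis and Gundy and of Gronwall give the following bounds, uniformly in $(\tau,\xi)$. The matrix $M$ and all its $\xi$-derivatives have bounded moments of every order. For every $p$,
\begin{equation}\label{MM0}
\|M-\lambda M^0(R^{\tau,\xi})\|_{L^p}\le C_p\varrho .
\end{equation}
Finally,
\begin{equation}\label{small}
\|\mu\|_{L^2}+\|\nabla_\xi\mu\|_{L^2}+\|\partial_\tau M\|_{L^2}\le C\delta^{1/2}.
\end{equation}
For \eqref{small}, note that $\E(\int|c-c'|^2)^2\le C\delta^2$. So the whole path of $\mu$ is bounded by $C\delta^{1/2}$ in $L^4$. Each forcing term in the equations for $\nabla_\xi\mu$ and $\partial_\tau M$ contains $\mu$ or $c'-c$, multiplied by factors with bounded moments.

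\emph{Step 2.} Let $\mathsf D=\det MM^*$, and let $\mathsf D^0$ be the same determinant for $\lambda M^0(R^{\tau,\xi})$. The entries in row $\alpha$ of $M^0$ are iterated integrals in which $\langle\alpha\rangle-1$ of the integrators are components of $R^{\tau,\xi}$ other than time. This row is therefore a polynomial in $\xi$ of degree at most $\langle\alpha\rangle-1$. Its homogeneous part of that degree is the corresponding row of $\lambda^{\langle\alpha\rangle-1}M^0(\xi\gamma)$. Consequently $\mathsf D^0$ is a polynomial in $\xi$ whose leading homogeneous part is
\[
\lambda^{2\sum_\alpha\langle\alpha\rangle}\det\big(M^0(\xi\gamma)M^0(\xi\gamma)^*\big).
\]
This part is deterministic, and it is nonzero by Lemma \ref{control}. Equivalence of norms on polynomials of fixed degree gives $\sup_{\mathbb B}\mathsf D^0\ge C^{-1}\lambda^C$ a.s.

A polynomial $\mathsf Q\ne0$ of degree at most $k$ satisfies $|\{\xi\in\mathbb B:|\mathsf Q|\le t\sup_{\mathbb B}|\mathsf Q|\}|\le C_{k,K}t^{1/k}$; see \cite{cw}. Put $\chi=\mathsf D/(\mathsf D+\eta)$. Since $1-\chi\le\sqrt\eta+1_{\{\mathsf D^0\le\sqrt\eta\}}+|\mathsf D-\mathsf D^0|/\eta$, this inequality and \eqref{MM0} yield
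\begin{equation}\label{cut}
\E\int(1-\chi)\,\mathsf p\,d\xi\le C\big(\lambda^{-C}\eta^\theta+\varrho/\eta\big).
\end{equation}

\emph{Step 3.} Let $\mathsf c=M^*\operatorname{adj}(MM^*)\mu$. Then $M\mathsf c=\mathsf D\mu$, so $\mathsf D\,\partial_\tau A=\mathsf c\cdot\nabla_\xi A$. For fixed $\omega$ and smooth $\phi:\R^d\to[0,1]$, integration by parts gives
\[
\frac d{d\tau}\int\chi\,\phi(A)\,\mathsf p\,d\xi=\int\phi(A)\Big[\mathsf p\,\partial_\tau\chi-\operatorname{div}_\xi\frac{\mathsf p\,\mathsf c}{\mathsf D+\eta}\Big]d\xi .
\]
The bracket does not depend on $\phi$. By Step 1, its expected $L^1(d\xi)$ norm is at most $C\delta^{1/2}\eta^{-2}$. Integrate in $\tau$, take the supremum over $\phi$ for fixed $\omega$, and then take expectations. By \eqref{cut}, the distance in (i) is at most
\[
C(\lambda^{-C}\eta^\theta+\varrho\eta^{-1}+\delta^{1/2}\eta^{-2}).
\]
The choice $\eta=(\delta+\varrho)^{1/8}$ proves (i).

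For (ii), take $H=2\sup_{\mathbb B}|M|$, which has bounded expectation by Step 1 and Sobolev embedding. Write $V[\zeta]=\tilde V[\mu]$, so that $|\mu|=|\zeta|_\ell$, and define $\mathsf c$ as before with this $\mu$. Then
\[
\int\chi\,(V[\zeta]\psi)(A)\,\mathsf p\,d\xi=-\int\big(\psi(A(\xi))-\psi(A(0))\big)\operatorname{div}_\xi\frac{\mathsf p\,\mathsf c}{\mathsf D+\eta}\,d\xi .
\]
The Cauchy--Schwarz inequality and \eqref{cut} complete the proof.
\end{proof}

\section{Existence, uniqueness and regularity of solutions to coupled degenerate FBSDEs}

\begin{thm}\label{main}
Assume $(\mathbf A)$, $(\mathbf P)$ and $(\mathbf V)$, and let $T>0$ be arbitrary. On every basis and for every square integrable initial value, FBSDE \eqref{fbsde} has a unique solution on $[0,T]$. It has a decoupling field $u$ on $[0,T]$, and
\[
|u(t,x)|\le C,\qquad |u(t,x)-u(t,x')|\le C|x-x'|,
\]
where $C$ depends only on the data.
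\end{thm}

The proof consists of three a priori estimates for a decoupling field $u$ on an interval $[t_0,T]$. For solutions starting at time $t$, we work under $\bP(\,\cdot\,|\Gamma)$, where $\Gamma\in\sF_t$ is any event of positive probability. We still denote the expectation by $\E$. The increments of $\Xi$ after $t$ remain Brownian, and \eqref{L4}--\eqref{incr} remain valid. Since no constant depends on $\Gamma$, a bound on the expectation of an $\sF_t$-measurable variable is an almost sure bound.

Let $(X,Y,Z)$ start from $(t,x)$, and let $t\le s-\ell<s\le T$ with $\ell\le1$. Define a frozen driver $U^{s,\ell}$ by $U^{s,\ell}=U$ on $[t,s-\ell]$ and
\[
dU^{s,\ell}_{s'}=\Sigma\big(s',e^{(s'-s+\ell)V_0}X_{s-\ell},Y_{s-\ell}\big)\,d\Xi_{s'},\qquad s-\ell\le s'\le s .
\]
Let $\mathsf k$ be a deterministic Lipschitz path that vanishes before time $s-\ell$. We write $X^{s,\ell}[\mathsf k]$ for the value at time $s$ of the solution of the first equation in \eqref{fbsde}, with $U$ replaced by $U^{s,\ell}+\mathsf k$. Put $X^{s,\ell}=X^{s,\ell}[0]$ and $\sG_{s,\ell}=\sF_{s-\ell}\vee\sF^W_s$.

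The frozen coefficients are $\sG_{s,\ell}$-measurable, and the increments of $B$ on $[s-\ell,s]$ are independent of $\sG_{s,\ell}$. Adding $\mathsf k$ amounts to shifting $B$ by $\int\bs^+\dot{\mathsf k}$, with $\bs$ frozen. The Cameron--Martin formula, applied conditionally on $\sG_{s,\ell}$, gives
\begin{equation}\label{CM}
\E\phi(X^{s,\ell}[\mathsf k])=\E[\mathcal E\phi(X^{s,\ell})],\qquad \E\mathcal E=1,\qquad \E\mathcal E^2\le\exp\Big(L\int|\dot{\mathsf k}|^2\Big),
\end{equation}
for all bounded $\sG_{s,\ell}\times\mathscr B(\R^d)$-measurable $\phi$.

The first estimate shows that freezing has a small effect on conditional laws.

\begin{prop}\label{freeze}
There is $\theta$ such that
\[
\tv_{\sG_{s,\ell}}(X_s,X^{s,\ell})\le C\,\Theta(s,\ell),\qquad
\Theta(s,\ell):=\sum_{k\ge0}\Big(2^{-k}\ell+\E\int_{s-2^{-k}\ell}^s|Z|^2\Big)^\theta .
\]
Moreover, if $[s_1-\ell,s_1+\ell_1]\subset[t,T]$, then
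\begin{equation}\label{aver}
\frac1{\ell_1}\int_{s_1}^{s_1+\ell_1}\Theta(s,\ell)\,ds\le C\Big(\ell+\frac{\ell}{\ell_1}\,\E\int_{s_1-\ell}^{s_1+\ell_1}|Z|^2\Big)^\theta .
\end{equation}
\end{prop}
\begin{proof}
Rescale $[s-\ell,s]$ to $[0,1]$, with $\Lambda=1$. Then $X^{s,\ell}=\Phi(X_{s-\ell},R)$ and $X^{s,\ell/2}=\Phi(X_{s-\ell},R')$, where $R$ and $R'$ are the increments of $U^{s,\ell}$ and $U^{s,\ell/2}$ divided by $\sqrt\ell$. They are admissible, and their drifts are bounded by $L\sqrt\ell$. By $(\mathbf A)$ and \eqref{incr}, Lemma \ref{smooth}(i) applies with
\[
\delta^2=C\Big(\ell+\E\int_{s-\ell}^s|Z|^2\Big).
\]
Both drivers are frozen on the last third of the interval. By \eqref{CM} and $\sG_{s,\ell}\subset\sG_{s,\ell/2}$, adding $\lambda\xi\gamma$ to either of them moves its endpoint by at most $C\lambda$ in $\tv_{\sG_{s,\ell}}$. Thus
\[
\tv_{\sG_{s,\ell}}(X^{s,\ell},X^{s,\ell/2})\le C\lambda+C\lambda^{-C}\delta^\theta .
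\]
If $\delta\le1$, we take $\lambda$ to be a small power of $\delta$ and obtain the bound $C\delta^\theta$, with a new $\theta$. For $\delta>1$ this bound is trivial.

Apply this with $2^{-k}\ell$ in place of $\ell$ and sum over $k$. The $\sigma$-algebras $\sG_{s,2^{-k}\ell}$ increase with $k$, and $X^{s,2^{-k}\ell}\to X_s$ in probability. Lower semicontinuity gives the first assertion. By Fubini's theorem and Jensen's inequality, the average of the $k$th term of $\Theta$ is at most $2^{-k\theta}$ times the right side of \eqref{aver}. Summing proves \eqref{aver}.
\end{proof}

The second estimate is a modulus of continuity along the brackets.

\begin{prop}\label{modulus}
There is a bounded nondecreasing function $\varpi$, depending only on the data, such that $\varpi(0+)=0$ and, for each $t\in[t_0,T]$, almost surely
\[
|u(t,x)-u(t,x')|\le\varpi(\dist(x,x'))\qquad\text{for all }x,x'.
\]
\end{prop}
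\begin{proof}
We shall choose a large $\Lambda$, then a large integer $N$, and then a small $\ell_0$. Put $\ell_N=3^N\ell_0$ and require $\Lambda^{r+1}\sqrt{\ell_N}\le1$. Let $\dist(x,x')<\Lambda^{-1}\ell_0^{r/2}$, and let $(X,Y,Z)$ and $(X',Y',Z')$ start from $(t,x)$ and $(t,x')$. By \eqref{energy}, for $s_0\in[t,T]$,
\begin{equation}\label{back}
\E|u(t,x)-u(t,x')|\le\E|Y_{s_0}-Y'_{s_0}|+C\sqrt{s_0-t}.
\end{equation}
If $t+\ell_N>T$, take $s_0=T$. The Lipschitz continuity of $g$ and \eqref{incr} bound the right side by $C\sqrt{\ell_N}$. Assume now that $t+\ell_N\le T$.

\emph{Step 1.} By \eqref{energy}, there is $\ell=3^k\ell_0$, with $0\le k<N$, such that
\[
\E\int_{t+\ell}^{t+3\ell}(|Z|^2+|Z'|^2)\le C/N .
\]
Apply \eqref{aver} to both solutions. We find $s\in[t+2\ell,t+3\ell]$ with
\[
\Theta(s,\ell)+\Theta'(s,\ell)\le C(\ell_N+N^{-1})^\theta .
\]
Put $s_0=s-\ell$ and
\[
\phi(y)=1\wedge|u(s,y)-Y_{s_0}|,\qquad \phi'(y)=1\wedge|u(s,y)-Y'_{s_0}| .
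\]
These functions are $\sG_{s,\ell}$-measurable in $\omega$, because $u$ is adapted to $W$. Since $u(s,X_s)=Y_s$, \eqref{incr} gives $\E\phi(X_s)\le C(\ell_N+N^{-1})^{1/2}$. The same holds for $\phi'(X'_s)$. By Proposition \ref{freeze},
\begin{equation}\label{flat}
\E\phi(X^{s,\ell})+\E\phi'({X'}^{s,\ell})\le C(\ell_N+N^{-1})^\theta .
\end{equation}

\emph{Step 2.} We make the two frozen laws overlap by a large common shift. Let
\[
\mathsf k(s')=\Lambda\sqrt{s-t}\;\xi\gamma\Big(\frac{s'-t}{s-t}\Big),\qquad A=X^{s,\ell}[\mathsf k],\qquad A'={X'}^{s,\ell}[\mathsf k].
\]
The path $\mathsf k$ vanishes before $s_0$, since $s-t\le3\ell$. Also $\int|\dot{\mathsf k}|^2\le C\Lambda^2$. By \eqref{CM}, \eqref{flat} and the Cauchy--Schwarz inequality,
\[
\E\phi(A)+\E\phi'(A')\le Ce^{C\Lambda^2}(\ell_N+N^{-1})^\theta .
\]
Now rescale the whole interval $[t,s]$ to $[0,1]$, with parameters $s-t$ and $\Lambda$. Then $A=\Phi(x,R+\xi\gamma)$ and $A'=\Phi(x',R'+\xi\gamma)$, where $R,R'$ are the increments of the frozen drivers divided by $\Lambda\sqrt{s-t}$. Their coefficients are bounded by $2L/\Lambda$. Lemma \ref{smooth}(i), with $\lambda=1$ and $\delta=4L/\Lambda$, gives
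\[
\tv_\sF(A,A')\le C\big(\Lambda^{-1}+\Lambda^{r+1}\sqrt{\ell_N}\big)^\theta .
\]
Since $\phi+\phi'\ge1\wedge|Y_{s_0}-Y'_{s_0}|$ everywhere, we conclude that
\begin{align*}
\E\big(1\wedge|Y_{s_0}-Y'_{s_0}|\big)&\le\E\phi(A)+\E\phi'(A')+\tv_\sF(A,A')\\
&\le Ce^{C\Lambda^2}(\ell_N+N^{-1})^\theta+C\big(\Lambda^{-1}+\Lambda^{r+1}\sqrt{\ell_N}\big)^\theta .
\end{align*}
The processes $Y,Y'$ are bounded. Choosing $\Lambda,N,\ell_0$ in this order therefore makes the right side of \eqref{back} as small as we wish, uniformly in $t,x,x'$ and $\Gamma$. The resulting almost sure bound holds simultaneously on a countable dense subset of the pairs under consideration, and then on all of them by continuity of $u(t,\cdot)$.
\end{proof}

The third estimate turns this modulus into a Lipschitz bound in all directions. Let $\Lip(t)<\infty$ be the smallest deterministic number that is a.s.\ a Lipschitz constant of $u(s,\cdot)$ for each $s\in[t,T]$.

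\begin{prop}\label{lipschitz}
$\Lip(t_0)\le C$.
\end{prop}
\begin{proof}
Let $\kappa\in(0,1)$ be a small number depending only on the data, to be fixed in Steps 1 and 3. The constants $C$ in the proof do not depend on $\kappa$. For $h\in(0,\kappa^2]$, consider the property
\[
(\mathrm L_h)\qquad |u(t,e^{V[\zeta]}x)-u(t,x)|\le\kappa|\zeta|_h\quad\text{for all }x,\zeta,\ \text{a.s., for each }t\ge t_0 .
\]
It holds for very small $h$, because $|V[\zeta]|\le C\sqrt h|\zeta|_h$ and $\Lip(t_0)<\infty$. We show that it holds for some $h_0$ depending only on the data. Below, $O(\eps^k)$ denotes a quantity bounded in $L^2(\Omega)$ by $C'\eps^k$. The constant $C'$ may depend on $\Lip(t_0)$ and on the fixed parameters, but not on $\eps,t,s,x,\Gamma$.

\emph{Step 1.} Assume $(\mathrm L_h)$ and put $t_1=(t+h)\wedge T$. Let $|\bar\zeta|_h\le1$, let $\mathsf e\in\R^d$ with $|\mathsf e|\le1$, and put $x'=e^{\eps V[\bar\zeta]}x+\eps\mathsf e$. Consider the solutions starting from $(t,x)$ and $(t,x')$. Write $\delta X=X'-X$, and use the same notation for the other processes and for the coefficients along them.

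Let $\zeta$ solve \eqref{zeta} with $A=X$, $R=U$, $P=\delta U$ and $\zeta_t=\eps\bar\zeta$. Let $\mathsf e_s$ solve \eqref{lin} with $P=0$ and initial value $\mathsf e$. Then $\eps\mathsf e_s+V[\zeta_s](X_s)$ solves \eqref{lin} with $P=\delta U$. In It\^o form, $\delta X$ solves the same equation, up to a drift error bounded by
\[
C(|\delta X|^2+|\delta\Sigma|^2+|\delta X||\delta b|)
\]
and a diffusion error bounded by $C(|\delta X|^2+|\delta\Sigma|^2)$. So \eqref{L4} gives $\|\zeta_s\|_{L^4}\le C'\eps$ and
\begin{equation}\label{expand}
X'_s=e^{V[\zeta_s]}X_s+\eps\mathsf e_s+O(\eps^2),\qquad \E|\mathsf e_s|^2\le C|\mathsf e|^2 .
\end{equation}
By $(\mathrm L_h)$ it follows that
\begin{equation}\label{dY}
\begin{aligned}
|\delta X_s|&\le C\sqrt h\,|\zeta_s|_h+\eps|\mathsf e_s|+O(\eps^2),\\
|\delta Y_s|&\le\kappa|\zeta_s|_h+\eps\Lip(s)|\mathsf e_s|+O(\eps^2).
\end{aligned}
\end{equation}

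Put $\mathcal Q=\sup_{t\le s\le t_1}\E(|\delta X_s|^2+|\delta Y_s|^2)$. It\^o's formula for $|\delta Y|^2$ gives $\E\int_t^{t_1}|\delta Z|^2\le C\mathcal Q$. Hence
\[
\sup_{t\le s\le t_1}\E|\delta\Sigma_s|^2+\E\int_t^{t_1}(|\delta b|^2+|\delta f|^2)\le C\mathcal Q,
\]
and in particular
\begin{equation}\label{mart}
|\E\,\delta Y_t-\E\,\delta Y_s|\le C\sqrt{h\mathcal Q},\qquad t\le s\le t_1 .
\end{equation}
Rescale the equation for $\zeta$ with $\ell=h$ and $\Lambda=1$. The rescaled unknown has Euclidean norm $|\zeta|_h$, and by \eqref{scale} it solves a linear equation with bounded coefficients. The forcing has drift bounded by $\sqrt h|\delta b|+C|\delta\Sigma|$ and diffusion coefficient $\delta\Sigma$. By Gronwall's inequality, for $s,s'\in[t,t_1]$,
\begin{equation}\label{zb}
\E|\zeta_s|_h^2\le C(\eps^2|\bar\zeta|_h^2+\mathcal Q),\qquad
\E|\zeta_s-\zeta_{s'}|_h^2\le C\frac{|s-s'|}h(\eps^2|\bar\zeta|_h^2+\mathcal Q).
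\end{equation}
Insert the first bound in \eqref{dY} and recall that $h\le\kappa^2$. If $\kappa$ is small, the term $C\kappa^2\mathcal Q$ can be absorbed, and we obtain
\begin{equation}\label{Qb}
\mathcal Q\le C\eps^2\big(\kappa^2|\bar\zeta|_h^2+(1+\Lip(t))^2|\mathsf e|^2\big)+O(\eps^4).
\end{equation}

\emph{Step 2.} Take $\mathsf e=0$ and $|\bar\zeta|_h=1$. We claim that there is $h_0\le\kappa^2$, depending only on the data, such that for $h\le h_0$ each component satisfies
\begin{equation}\label{gain}
|\E\,\delta Y^k_t|\le\frac{\kappa}{2n}\,\eps+O(\eps^2).
\end{equation}
If $t+h>T$, then $|\delta Y_T|\le L|\delta X_T|$, and Step 1 bounds the left side by $C\sqrt h\,\eps+O(\eps^2)$. So assume $t+h\le T$.

We introduce parameters $J\ge1$ and $\nu,\lambda,\eta\in(0,\frac12]$, and put $\ell=\nu h$. By \eqref{aver} and \eqref{energy}, there is $s\in[t+h/2,t+h]$ with $\Theta(s,\ell)\le C\nu^\theta$. Define
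\[
\hat\zeta=\eps^{-1}\zeta_{s-\ell}\,1_{\{|\zeta_{s-\ell}|_h\le J\eps\}},\qquad
\phi(y)=\frac{u^k(s,e^{\eps V[\hat\zeta]}y)-u^k(s,y)}{\eps}.
\]
Then $\phi$ is $\sG_{s,\ell}$-measurable in $\omega$, and $|\phi|\le J$ by $(\mathrm L_h)$. By \eqref{expand},
\[
X'_s=e^{V[\zeta_s-\eps\hat\zeta]}e^{\eps V[\hat\zeta]}X_s+O(\eps^2).
\]
So $(\mathrm L_h)$, \eqref{zb} and \eqref{Qb} give
\begin{equation}\label{e1}
\E|\eps^{-1}\delta Y^k_s-\phi(X_s)|\le C(\sqrt\nu+J^{-1})+O(\eps).
\end{equation}
As in the proof of Proposition \ref{freeze}, write $X^{s,\ell}=\Phi(X_{s-\ell},R)$, and put $A(\xi)=\Phi(X_{s-\ell},R+\lambda\xi\gamma)$. That proposition and \eqref{CM} yield
\begin{equation}\label{e2}
|\E\phi(X_s)-\E\phi(A(\xi))|\le CJ(\nu^\theta+\lambda).
\end{equation}

The function $\phi$ is a derivative along $V[\hat\zeta]$. Indeed,
\[
\phi=V[\hat\zeta]\psi,\qquad\text{where}\quad \psi(y)=\int_0^1u^k(s,e^{\tau\eps V[\hat\zeta]}y)\,d\tau .
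\]
Lemma \ref{smooth}(ii) applies to $\psi$, because mollifying $u^k(s,\cdot)$ approximates both $\psi$ and $\phi$ uniformly. We have $|\hat\zeta|_\ell\le J\nu^{-r/2}$ and $|\psi-u^k(s,\cdot)|\le J\eps$. By Proposition \ref{modulus} and Markov's inequality for $H$,
\[
\|\operatorname{osc}_{\mathbb B}(\psi\circ A)\|_{L^2}\le\|\varpi(\sqrt hH)\|_{L^2}+2J\eps\le\varpi(h^{1/4})+Ch^{1/8}+2J\eps .
\]
Combining Lemma \ref{smooth}(ii) with \eqref{mart}, \eqref{e1} and \eqref{e2}, we get
\begin{align*}
\eps^{-1}|\E\,\delta Y^k_t|\le{}&\frac CJ+CJ(\nu^\theta+\lambda)+CJ\lambda^{-C}\eta^\theta\\
&+CJ\nu^{-r/2}\eta^{-2}\big(\varpi(h^{1/4})+h^{1/8}\big)+O(\eps).
\end{align*}
Choose $J$, then $\nu$ and $\lambda$, then $\eta$, and finally $h_0$. This proves \eqref{gain}.

Since $\Gamma$ is arbitrary, \eqref{gain} gives
\[
|u(t,e^{\eps V[\bar\zeta]}x)-u(t,x)|\le\kappa\eps/2+C'\eps^2\quad\text{a.s.},
\]
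with $C'$ independent of $x$. Subdividing a flow line and letting $\eps\to0$, we obtain $(\mathrm L_h)$ with $\kappa/2$ in place of $\kappa$. Now $|\zeta|_h\le2|\zeta|_{h'}$ whenever $h'\le4^{1/r}h$. Thus for $h\le h_0$, property $(\mathrm L_h)$ implies $(\mathrm L_{h'})$ with $h'=(4^{1/r}h)\wedge h_0$. After finitely many iterations we reach $(\mathrm L_{h_0})$.

\emph{Step 3.} It remains to treat directions that the brackets do not span. Apply Step 1 with $h=h_0$, $\bar\zeta=0$ and $|\mathsf e|=1$. By \eqref{dY}--\eqref{Qb} at $s=t_1$,
\[
|\E\,\delta Y_t|\le C\eps\Lip(t_1)+C\kappa\eps(1+\Lip(t))+O(\eps^2).
\]
We require $C\kappa\le\frac12$. Subdividing segments shows that $u(t,\cdot)$ has Lipschitz constant at most $C\Lip(t_1)+\frac12(1+\Lip(t))$. The same bound holds at later times, because $\Lip$ is nonincreasing. Therefore
\[
\Lip(t)\le2C\Lip((t+h_0)\wedge T)+1 .
\]
Since $\Lip(T)\le L$, at most $T/h_0+1$ iterations give the result.
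\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{lipschitz}, the step $\delta$ in Lemma \ref{local} is bounded below in terms of the data. Starting from $u(T,\cdot)=g$, finitely many extensions give a decoupling field on $[0,T]$. Its bounds follow from \eqref{energy} and Proposition \ref{lipschitz}.
\end{proof}

\begin{rmk}
(i) Condition $(\mathbf P)$ cannot be replaced by positivity of $\Sigma\Sigma^*$. Take $d=m=n=1$, $T=1$, $V_0=0$, $V_1=\partial_x$, $\sigma=1$, $\bs=0$ and $f=0$. Let $\pi$ be the projection onto $[-1,1]$, and put $b=\pi(y)$ and $g(x)=\pi(x-W_1)$. For every $c\in[-1,1]$, the triple $(X_t,Y_t,Z_t)=(ct+W_t,c,0)$ is a solution with $X_0=0$. Exchanging $W$ and $B$ shows that the coefficients cannot be allowed to depend on $B$.

(ii) We do not know whether $(\mathbf V)$ can be dropped for general smooth fields. Our method does not cover $\Sigma$ depending on $Z$.
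\end{rmk}

\section{Connection between FBSDEs and quasi-linear BSPDEs}

Put $w(x)=(1+|x|^2)^{-d-1}$, and let $\|\cdot\|_w$ be the norm of $L^2(w\,dx)$. Let $\mathbb L^2$ be the space of $\sP\times\mathscr B(\R^d)$-measurable fields with $\E\int_0^T\|v(t)\|_w^2dt<\infty$.

\begin{defn}
A pair $(u,q)\in\mathbb L^2\times\mathbb L^2$ is a \emph{generalized solution} of \eqref{bspde} if $u$ and $Du$ are essentially bounded and, for every $\eta\in C_0^\infty(\R^d)$ and a.e.\ $(\omega,t)$,
\begin{align*}
\langle u(t),\eta\rangle=\langle g,\eta\rangle&+\int_t^T\langle V_0u+a^{ij}V_iV_ju+\sigma^{ik}V_iq^k+b^iV_iu+f,\eta\rangle\,ds\\
&-\int_t^T\langle q^k,\eta\rangle\,dW^k_s .
\end{align*}
The second and third terms in the drift mean $\langle V_ju,V_i^*(a^{ij}\eta)\rangle$ and $\langle q^k,V_i^*(\sigma^{ik}\eta)\rangle$, where $V_i^*$ is the formal adjoint. They are defined because $\Sigma(t,x,u(t,x))$ is Lipschitz in $x$.
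\end{defn}

We need an It\^o--Wentzell formula for fields of this regularity. Let $\bar B$ be a Wiener process independent of $W$, and let
\[
dX=\beta(t,X)\,dt+\varsigma(t,X)\,dW+\bar\varsigma(t,X)\,d\bar B,\qquad t_0\le t\le T .
\]
Assume that the coefficients are $\sP$-measurable and uniformly Lipschitz in $x$, and that $\beta(t,0),\varsigma,\bar\varsigma$ are bounded. Let $X_{t_0}$ be standard Gaussian and independent of $(W,\bar B)$. Denote the generator by $\mathcal L$.

\begin{lem}\label{wentzell}
Let $v,Dv,\mathsf q,G\in\mathbb L^2$ satisfy, in the weak sense,
\[
dv=-\big(\mathcal Lv+\textstyle\sum_{l,k}\varsigma^{lk}\partial_l\mathsf q^k+G\big)dt+\mathsf q\,dW,\qquad v(T)=g .
\]
For a.e.\ $t_0$ there is a continuous process $Y$ such that $Y_t=v(t,X_t)$ for $t=t_0$, for $t=T$ and for a.e.\ $t$, and
\[
dY=-G(t,X)\,dt+Z\,d(W,\bar B),\qquad Z=(\mathsf q+Dv\,\varsigma,\,Dv\,\bar\varsigma)(t,X).
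\]
Moreover, $\sup_t|Y_t|$ and $(\int|Z|^2)^{1/2}$ belong to $L^{4/3}(\Omega)$.
\end{lem}
\begin{proof}
In this proof the constants depend on the bounds just assumed. We first show that for $\sF^W_t\times\mathscr B(\R^d)$-measurable $\phi$,
\begin{equation}\label{occ}
\E|\phi(X_t)|^{4/3}\le C(\E\|\phi\|_w^2)^{2/3}.
\end{equation}
For smooth coefficients, the flow $x\mapsto X^x_t$ is a diffeomorphism \cite{kun}. Its Jacobian determinant $\mathsf J^x_t$ is the exponential of an It\^o process whose coefficients are bounded in terms of the Lipschitz constants. Let $\mathsf n$ be the Gaussian density. H\"older's inequality bounds the left side of \eqref{occ} by
\[
\Big(\E\int|\phi(X^x_t)|^2w(X^x_t)\,\mathsf J^x_t\,dx\Big)^{2/3}\Big(\E\int\mathsf n(x)^3w(X^x_t)^{-2}(\mathsf J^x_t)^{-2}dx\Big)^{1/3}.
\]
The second factor is bounded, and a change of variables in the first gives \eqref{occ}. For Lipschitz coefficients, approximation gives \eqref{occ} for continuous $\phi$, and then density gives it for all $\phi$.

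Let $v^\iota,\mathsf q^\iota,g^\iota$ be spatial mollifications. The classical It\^o--Wentzell formula \cite{kun} gives the asserted equation for $v^\iota(t,X_t)$, with a source $G_\iota$. This source is the mollification of $G$ plus commutators $(c\,\partial\psi)^\iota-c\,\partial\psi^\iota$, where $c$ is Lipschitz and $\psi$ is a component of $v$, $Dv$ or $\mathsf q$. By Friedrichs' commutator lemma (see \cite[Lemma II.1]{dl}), $G_\iota\to G$ in $\mathbb L^2$. The weight causes no difficulty, since its values on any unit ball are comparable.

For fixed $\iota$, the stochastic integrand is bounded by $C_\iota w(X_t)^{-1/2}(\|\mathsf q\|_w+\|Dv\|_w)$, so its integral is an $L^{4/3}$ martingale. By \eqref{occ}, the variables $g^\iota(X_T)$ and the processes $G_\iota(t,X_t)$ converge in $L^{4/3}$. The inequalities of Doob and of Burkholder, Davis and Gundy then give the convergence of $v^\iota(t,X_t)$ and of the stochastic integrands in the stated norms. Finally, \eqref{occ} identifies the limits.
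\end{proof}

\begin{thm}\label{main2}
Assume $(\mathbf A)$, $(\mathbf P)$ and $(\mathbf V)$, and let $T>0$ be arbitrary. Then BSPDE \eqref{bspde} has a unique generalized solution $(u,q)$, and $u$ is the decoupling field of Theorem \ref{main}. The solution of \eqref{fbsde} starting from $(t,x)$ satisfies
\begin{equation}\label{FK}
Y_s=u(s,X_s),\qquad Z_s=\big((q,0)+Vu\,\Sigma\big)(s,X_s).
\end{equation}
The second identity holds $ds\times d\bP$-a.e., for a.e.\ $(t,x)$.
\end{thm}
\begin{proof}
\emph{Step 1.} Let $u$ be the decoupling field, and let $Z^B$ be the block of $Z$ that multiplies $dB$. We show that $Z^B$ is bounded. Put $\beta=B_{s+\iota}-B_s$. Given $\sF_s$, the variable $u(s+\iota,e^{\iota V_0}X_s)$ is independent of $\beta$. By \eqref{incr},
\[
|\E_s[Y_{s+\iota}\beta^*]|=\big|\E_s\big[\big(u(s+\iota,X_{s+\iota})-u(s+\iota,e^{\iota V_0}X_s)\big)\beta^*\big]\big|\le C\iota .
\]
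By the backward equation, $\iota^{-1}\E_s[Y_{s+\iota}\beta^*]\to Z^B_s$ in $L^1(ds\times d\bP)$. Thus there is $K_0$, depending only on the data, that bounds both $|Z^B|$ and $|Vu\,\bs|$.

Let $\pi$ be the projection onto the ball of radius $K_0$. In Steps 1 to 3 we insert $y=u(t,x)$ in all the coefficients, and we put
\[
F(t,x,z)=f+\pi(z^B)\,\bs^+b .
\]
This function is Lipschitz in $(x,z)$. Girsanov's theorem, with the bounded shift $\bs^+b$ of $B$, turns \eqref{fbsde} into the decoupled system
\begin{equation}\label{dec}
\begin{aligned}
dX&=(V_0+a^{ij}DV_j\,V_i)\,ds+V_i\Sigma^i\,d\Xi,\\
dY&=-F(s,X,Z)\,ds+Z\,d\Xi,\qquad Y_T=g(X_T).
\end{aligned}
\end{equation}
Hence $u(t,x)$ is also the initial value of $Y$ when \eqref{dec} starts from $(t,x)$.

\emph{Step 2.} Let $V_0^\eps(x)=\chi_0(\eps x)V_0(x)$, where $\chi_0\in C_0^\infty$ equals $1$ near the origin. These fields are bounded, and their Lipschitz constants are bounded uniformly in $\eps$. Consider
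\begin{align*}
dv^\eps=&-\big[\eps\Delta v^\eps+V_0^\eps v^\eps+a^{ij}V_iV_jv^\eps+\sigma^{ik}V_i\mathsf q^{\eps,k}\\
&\qquad+F\big(t,x,(\mathsf q^\eps,0)+Vv^\eps\,\Sigma\big)\big]dt+\mathsf q^\eps\,dW,\qquad v^\eps(T)=g .
\end{align*}
This system is super-parabolic and has a diagonal principal part, bounded Lipschitz coefficients and a Lipschitz nonlinearity. After multiplication by $w^{1/2}$, the variational theory \cite{pe,dm} and Picard iteration give a solution with $v^\eps,Dv^\eps,\mathsf q^\eps\in\mathbb L^2$.

Perturb \eqref{dec} by replacing $V_0$ with $V_0^\eps$ and adding $\sqrt{2\eps}\,d\hat B$ to $dX$, where $\hat B$ is a new $d$-dimensional Wiener process. Lipschitz BSDEs have at most one $L^{4/3}$ solution \cite{bd}. By Lemma \ref{wentzell}, $v^\eps(t,x)$ is therefore the initial value of $Y$ in the perturbed system, for a.e.\ $(t,x)$. The usual stability estimates for decoupled systems show that $v^\eps$ and $Dv^\eps$ are bounded uniformly in $\eps$, and that $v^\eps\to u$ in $\mathbb L^2$.

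\emph{Step 3.} Put $\bar v=v^\eps-v^{\eps'}$ and $\bar{\mathsf q}=\mathsf q^\eps-\mathsf q^{\eps'}$. Apply It\^o's formula to $\|\bar v\|_w^2$ and integrate by parts. The uniform gradient bound controls the terms containing $\Delta$ and $V_0^\eps$, and we obtain
\begin{align*}
&\E\int_0^T\big(\|\bar{\mathsf q}+V\bar v\,\sigma\|_w^2+\|V\bar v\,\bs\|_w^2\big)dt\\
&\qquad\le C(\eps+\eps')+C\,\E\int_0^T\|\bar v\|_w\big(1+\|V\bar v\|_w+\|\bar{\mathsf q}\|_w\big)dt .
\end{align*}
By $(\mathbf P)$, the integrand on the left is at least $C^{-1}(\|V\bar v\|_w^2+\|\bar{\mathsf q}\|_w^2)$. So $(Vv^\eps,\mathsf q^\eps)$ converges in $\mathbb L^2$ to a limit $(Vu,q)$, and we can pass to the limit in the weak formulation. By the choice of $K_0$,
\[
F\big(t,x,(q,0)+Vu\,\Sigma\big)=f+b^iV_iu .
\]
Thus $(u,q)$ is a generalized solution of \eqref{bspde}.

\emph{Step 4.} Let $(v,\mathsf q)$ be any generalized solution, and now insert $y=v(t,x)$ in the coefficients. Apply Lemma \ref{wentzell} to the forward equation in \eqref{dec}, with $G=f+b^iV_iv$. We obtain a bounded process $Y=v(\cdot,X)$ with
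\[
Z=\big((\mathsf q,0)+Vv\,\Sigma\big)(\cdot,X),\qquad dY=-(f+Z^B\bs^+b)\,dt+Z\,d\Xi .
\]
Under an equivalent measure, $(W,B-\int\bs^+b\,dt)$ is a Wiener process, and with this noise $(X,Y,Z)$ satisfies \eqref{fbsde}. Since $Y$ is bounded and $f$ has linear growth, $Z$ is square integrable under the new measure. Theorem \ref{main} gives $v(t_0,X_{t_0})=u(t_0,X_{t_0})$.

The variable $X_{t_0}$ is Gaussian and independent of $W$, so $v=u$ a.e. Comparing martingale parts gives $\mathsf q=q$. Finally, the solution of \eqref{fbsde} is a fixed functional of its initial value and of the noise. The formula for $Z$ just obtained therefore yields \eqref{FK}, by Fubini's theorem.
\end{proof}

When $d'=0$, the field $u$ is deterministic and $q$ is absent. Taking $\bs=(2a)^{1/2}$ gives the following statement about PDEs.

\begin{cor}\label{pde}
Assume $(\mathbf V)$. Let $a(t,x,y)$ be a bounded, symmetric, uniformly positive definite $m\times m$ matrix, Lipschitz in $(x,y)$. Let $b,f,g$ be deterministic and satisfy $(\mathbf A)$. For every $T>0$ the system
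\[
\partial_tu+V_0u+a^{ij}(t,x,u)V_iV_ju+b^iV_iu+f=0,\qquad u(T)=g,
\]
with $b$ and $f$ evaluated at $(t,x,u,Vu\,(2a)^{1/2})$, has exactly one weak solution that is bounded and uniformly Lipschitz in $x$. In particular, this holds for every family of periodic real analytic vector fields.
\end{cor}

\end{document}
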